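\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\op}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\newcommand{\trn}[1]{\lVert#1\rVert_{\mathrm{tr}}}
\DeclareMathOperator{\dist}{dist}
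\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title[Subspaces of $\ell_p$ with a decomposition but no basis]{Subspaces of $\ell_p$ with a finite-dimensional decomposition but no basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\le p<\infty$ other than $2$, we construct a closed subspace of $\ell_p$ that has an unconditional finite-dimensional decomposition but no Schauder basis, and we do the same in $c_0$. Thus Szarek's separation of the bounded approximation property from the existence of a basis occurs inside each of these spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Banach space can split into finite-dimensional pieces and yet admit no splitting into one-dimensional pieces. To be precise, a \emph{finite-dimensional decomposition} (FDD) of a Banach space $Z$ is a sequence of finite-dimensional subspaces $Y_1,Y_2,\ldots$ such that each $z\in Z$ has a unique expansion $z=\sum_j y_j$ with $y_j\in Y_j$. It is \emph{unconditional} if all these series converge unconditionally. A Schauder basis amounts to an FDD with $\dim Y_j=1$. All spaces in this paper are real, and all subspaces are closed.

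\begin{theorem}[Szarek~\cite{Sza87}]\label{thm:szarek}
There is a superreflexive Banach space that has an unconditional FDD but no Schauder basis.
\end{theorem}

Earlier spaces without a basis, beginning with that of Enflo~\cite{Enf73}, fail the approximation property. That obstruction occurs in all the classical sequence spaces other than $\ell_2$. Davie~\cite{Dav73} and Figiel found it in subspaces of $c_0$ and of $\ell_p$ for $p>2$, and Szankowski~\cite{Sza78} found it in subspaces of $\ell_p$ for $1\le p<2$. A space with an FDD has the bounded approximation property, so these results leave open whether a subspace of $\ell_p$ with good approximation properties must have a basis.

We show that the answer is negative for every $p\neq2$.

\begin{theorem}\label{thm:main}
Let $X$ be $c_0$, or $\ell_p$ with $1\le p<\infty$ and $p\ne2$. Then $X$ has a subspace with an unconditional FDD and no Schauder basis.
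\end{theorem}

Szarek's space is an $\ell_2$-sum of random finite-dimensional spaces of the kind introduced by Gluskin~\cite{Glu81,Glu81b} and Szarek~\cite{Sza83}, taken inside $L_q$ with $q$ decreasing to $2$. Mankiewicz and Tomczak-Jaegermann~\cite{MT94} extended the method to find spaces without a basis among the quotients of subspaces of $\ell_2(X)$, for every non-Hilbertian $X$. For $p<2$ the usual random construction produces quotients of $\ell_p^n$ rather than subspaces, since a random proportional-dimensional subspace of $\ell_p^n$ is nearly Euclidean.

The range $1\le p<2$ is therefore the main content of Theorem~\ref{thm:main}. We know of no earlier example of a subspace of $L_1$ with the bounded approximation property and no basis. For $p>2$ and for $c_0$ we use random spaces of the classical kind, together with a local factorization that allows the $\ell_2$-sum to be replaced by an $\ell_p$-sum. We have no reference for these cases either, though they may be known to experts.

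The theorem passes to every space containing a copy of $c_0$ or of some $\ell_p$ with $p\neq 2$. A subspace of $L_p$, $2<p<\infty$, that is not isomorphic to a Hilbert space contains $\ell_p$~\cite{KP62}. An infinite-dimensional subspace of $L_1$ contains $\ell_p$, where $p$ is the supremum of its Rademacher types~\cite{GL83}. Hence we obtain the following.

\begin{corollary}
Suppose that every subspace of $X$ with an unconditional FDD has a Schauder basis. If $X\subseteq L_p$ with $2<p<\infty$, then $X$ is isomorphic to a Hilbert space. If $X\subseteq L_1$, then $X$ has type $p$ for every $p<2$.
\end{corollary}

Our argument uses an infinite $\ell_p$-sum, and does not decide whether finite-dimensional copies of $\ell_p$ would be enough.

\begin{question}
Let $X$ have an unconditional basis and contain the spaces $\ell_p^n$ uniformly for some $p\neq2$. Must $X$ have a subspace with an FDD and no basis?
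\end{question}

\section{Proof strategy}\label{sec:strategy}

The subspace is an $\ell_p$-sum of finite-dimensional blocks, and the overall scheme is that of Szarek~\cite{Sza87}. Compress a suitable basis projection to one block, obtaining an operator $T$. If $T$ is close to a projection of half rank, then its norm is large by the design of that block. Otherwise $T-T^2$ is a substantial operator that factors through the other blocks, which we also rule out.

\subsection{Preliminaries}

We write $|x|$ for the Euclidean norm, and $\op{A}$, $\hs{A}$, $\trn{A}$ for the Euclidean operator norm, Hilbert--Schmidt norm and trace norm of a matrix. The trace norm is at most the sum of the Euclidean norms of the columns, and likewise for the rows. An unadorned $\nm{u}$ is the norm of an operator between the normed spaces at hand. The letters $c,C$ denote positive absolute constants. When $p=\infty$, we read $\ell_p$ as $c_0$.

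Throughout, $g$ is a standard Gaussian vector. We use Gaussian and spherical concentration and the basic estimates for Gaussian matrices, as in~\cite{Ver18}. We also use the standard inequalities
\begin{equation}\label{eq:gauss}
\tfrac12\hs{A}\le(\E|Ag|^q)^{1/q}\le\hs{A}\qquad(1\le q\le2)
\end{equation}
and
\begin{equation}\label{eq:stechkin}
|x-x^{(s)}|\le s^{1/2-1/q}\nm{x}_q\qquad(1\le q\le2),
\end{equation}
where $x^{(s)}$ retains only the $s$ coordinates of $x$ that are largest in absolute value.

Fix $\tau=10^{-9}$, and let $n_\tau(A)$ be the number of singular values of $A$ that are at least $\tau$.

\begin{definition}
An $N\times N$ matrix $T$ is \emph{split} if both $n_\tau(T)$ and $n_\tau(I-T)$ are at most $(1/2+\tau)N$.
\end{definition}

For example, every projection of rank $N/2$ is split.

\begin{lemma}\label{lem:chain}
Let $N$ be even, and let $0=T_0,T_1,\ldots$ be $N\times N$ matrices with $\rank(T_{i+1}-T_i)\le1$ and $T_i\to I$. Then for some $i$, either $T_i$ is split or $\trn{T_i-T_i^2}\ge\tau^3N$.
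\end{lemma}

\begin{proof}
The integers $n_\tau(T_i)$ start at $0$, end at $N$, and change by at most $1$ at each step. Choose $T=T_i$ with $n_\tau(T)=N/2$, and suppose that $T$ is not split. Then $|(I-T)x|\ge\tau|x|$ on a subspace $V_1$ of dimension greater than $(1/2+\tau)N$, while $|Ty|\ge\tau|y|$ on a subspace $V_2$ of dimension $N/2$. The subspace $\{x\in V_1:(I-T)x\in V_2\}$ has dimension at least $\tau N$, and on it $|(T-T^2)x|\ge\tau^2|x|$.
\end{proof}

\subsection{Reduction to finite dimensions}

For $1\le p<2$, let $\cF_p$ be the class of finite $\ell_p$-sums of Euclidean spaces. For $2<p\le\infty$, let $\cF_p$ be the class of finite-dimensional spaces with a $1$-unconditional basis. In both cases $\cF_p$ contains the Euclidean spaces and is closed under finite $\ell_p$-sums.

\begin{definition}\label{def:block}
A \emph{$(p,n,D)$-block} is a normed space $Y=(\R^N,\nm{\cdot})$, with $N$ even, that has the following properties.
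\begin{enumerate}
\item[(a)] $Y$ is $2$-isomorphic to a subspace of $\ell_p$.
\item[(b)] Every split matrix has norm greater than $D$ as an operator on $Y$.
\item[(c)] For all $F\in\cF_p$ and all operators $v\colon Y\to F$ and $u\colon F\to Y$, we have
\[\trn{uv}\le \frac ND\,\nm{u}\,\nm{v}.\]
\item[(d)] For each subspace $E\subseteq Y$ of dimension at most $n$, the inclusion $E\to Y$ can be written as $\beta\alpha$, where $\alpha\colon E\to F$ and $\beta\colon F\to Y$ for some $F\in\cF_p$, and $\nm{\alpha}\,\nm{\beta}\le10$.
\end{enumerate}
\end{definition}

So a block resembles the class $\cF_p$ in dimensions up to $n$, but not in its full dimension. We construct blocks separately on the two sides of $2$.

\begin{proposition}\label{prop:below}
If $1\le p<2$, then $(p,n,D)$-blocks exist for all $n,D\ge1$.
\end{proposition}

\begin{proposition}\label{prop:above}
If $2<p\le\infty$, then $(p,n,D)$-blocks exist for all $n,D\ge1$.
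\end{proposition}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Propositions~\ref{prop:below} and~\ref{prop:above}]
Choose spaces $Y_j$ of dimension $N_j$ inductively so that $Y_j$ is a $(p,n_j,D_j)$-block, where
\[n_j=1+N_1+\dots+N_{j-1},\qquad D_j=j\sqrt{n_j}.\]
Let $Z$ be the $\ell_p$-sum of the $Y_j$. The blocks form an unconditional FDD of $Z$, and $Z$ is isomorphic to a subspace of $\ell_p$ by (a).

Suppose that $Z$ has a basis, with partial sum projections $0=P_0,P_1,\ldots$ of norm at most $b$. Fix $j>10b^2/\tau^3$. Let $J\colon Y_j\to Z$ and $R\colon Z\to Y_j$ be the natural inclusion and projection. The matrices $RP_iJ$ satisfy the hypotheses of Lemma~\ref{lem:chain}. Each has norm at most $b<D_j$ on $Y_j$, so by (b) none is split. Hence, for some $i$, the matrix $T=RP_iJ$ satisfies
\begin{equation}\label{eq:big}
\trn{T-T^2}\ge\tau^3N_j.
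\end{equation}
Since $P_i^2=P_i$, we have $T-T^2=uv$, where
\[v=(I-JR)P_iJ,\qquad u=RP_i,\qquad \nm{u},\nm{v}\le b.\]

For $h\ne j$, let $E_h$ be the projection of $v(Y_j)$ to $Y_h$, so that $\dim E_h\le N_j$. The inclusion $E_h\to Y_h$ factors as $\beta_h\alpha_h$ through some $F_h\in\cF_p$, with $\nm{\alpha_h}\le1$ and $\nm{\beta_h}\le10\sqrt{n_j}$. For $h>j$ this is (d), and for $h<j$ it is John's theorem. Let $S_H$ be the projection of $Z$ onto its first $H$ blocks. Then $uS_Hv$ factors through the $\ell_p$-sum of the spaces $F_h$ with $h\le H$ and $h\neq j$, and the product of the norms of the two factors is at most $10\sqrt{n_j}\,b^2$. By (c),
\[\trn{uS_Hv}\le 10b^2N_j/j.\]
Letting $H\to\infty$ contradicts \eqref{eq:big}.
\end{proof}

\subsection{Outline}

Section~\ref{sec:grid} constructs a norm from a sparse random matrix and proves (b) for it. Section~\ref{sec:factor} proves (c) for the same norm and deduces Proposition~\ref{prop:below}. Section~\ref{sec:above} proves Proposition~\ref{prop:above}.

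\section{A random norm on a grid}\label{sec:grid}

In this section $1\le q<2$ and $\theta=1/q-1/2$. Our norm has two terms. The first forces the columns of an operator of small norm to be nearly sparse. The second forces such an operator to nearly preserve the kernel of a random matrix. There are too few sparse matrices for any split one to do so.

\subsection{The sampling norm}

The first term is a norm of the type studied by Rosenthal~\cite{Ros70}. For an integer $1\le r\le N$ and $x\in\R^N$, put
\[\nu_{q,r}(x)=\bigl(r\,\E|\delta x|^q\bigr)^{1/q},\]
where $\delta$ is a diagonal matrix whose diagonal entries are independent Bernoulli variables of mean $1/r$. Then $\nu_{q,r}(e_i)=1$ and
\begin{equation}\label{eq:nu}
|x|\le\nu_{q,r}(x)\le r^\theta|x|.
\end{equation}
The upper bound is Jensen's inequality, and the lower bound follows from $|\delta x|^q\ge|\delta x|^2|x|^{q-2}$. The next lemma is a form of Rosenthal's inequality, and we include a proof.

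\begin{lemma}\label{lem:rosenthal}
Let $y=x^{(r)}$ and $z=x-y$. Then
\[\nm{y}_q\le3\nu_{q,r}(x)\qquad\text{and}\qquad r^\theta|z|\le3\nu_{q,r}(x).\]
\end{lemma}

\begin{proof}
Write $\nu=\nu_{q,r}(x)$. Each of the $r$ retained coordinates is the only one of them selected by $\delta$ with probability $r^{-1}(1-1/r)^{r-1}\ge1/(3r)$. These events are disjoint, so $\nm{y}_q^q\le3\nu^q$.

If $\nm{z}_\infty^2\ge|z|^2/r$, then $(r^\theta|z|)^q\le r\nm{z}_\infty^q\le\nm{y}_q^q$ and we are done. Otherwise, Jensen's inequality conditional on $\delta_{ii}=1$ gives
\[\nu^q\ge r\sum_{i:z_i\neq0}z_i^2\,\E\bigl[\delta_{ii}|\delta z|^{q-2}\bigr]
\ge\sum_iz_i^2\Bigl(z_i^2+\frac{|z|^2}r\Bigr)^{q/2-1}\ge\frac12(r^\theta|z|)^q.\qedhere\]
\end{proof}

\subsection{The random matrix}

Let $t$ be a large power of $4$, let $N=t^3$, and index the coordinates of $\R^N$ by the grid $[t]^3$. The grid has $3t^2$ axis-parallel \emph{lines}. Put
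\[\varepsilon=10^{-8},\qquad k=\lfloor\varepsilon t\rfloor,\qquad m=3t^2k\ge\varepsilon N.\]
For each line $\ell$, independently, let $M_\ell$ be a $k\times N$ matrix with independent $N(0,1/t)$ entries in the columns indexed by $\ell$ and zeros elsewhere. Stack these matrices to form an $m\times N$ matrix $M$. Its kernel is a real analogue of a Tanner code~\cite{Tan81}. Crossing partitions of the coordinates were used earlier, by Ketonen~\cite{Ket81} and by Komorowski and Tomczak-Jaegermann~\cite{KT95}, to obstruct unconditional structure.

For an $m\times N$ matrix $A$, let $\rho(A)$ be its Hilbert--Schmidt distance from the matrices of rank at most $0.51m$.

\begin{lemma}\label{lem:rank}
If $Q$ is a fixed orthogonal projection on $\R^N$ of rank at least $0.49N$, then
\[\Prob\bigl[\rho(MQ)\le0.008\sqrt m\bigr]\le\exp(-mt/20000).\]
\end{lemma}

\begin{proof}
Call a line $\ell$ \emph{heavy} if $\sum_{i\in\ell}Q_{ii}\ge t/100$. The points that lie on some other line contribute at most $0.03N$ to the trace of $Q$. Since $0\le Q_{ii}\le1$, at least $0.46N$ points lie on three heavy lines. If $h_1,h_2,h_3$ count the heavy lines in the three directions, the Loomis--Whitney inequality gives $h_1h_2h_3\ge(0.46N)^2$. By the AM--GM inequality, the heavy lines make up a fraction at least $0.46^{2/3}>0.59$ of all lines.

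Let $M'$ consist of the rows of $M$ that belong to heavy lines, and let $H=M'QM'^{\mathsf T}$. Then $\E H$ is diagonal, with diagonal entries at least $1/100$. The entry of $H$ given by a row of $M_\ell$ and a row of $M_{\ell'}$ has variance at most $2t^{-2}\sum_{i\in\ell,\,j\in\ell'}Q_{ij}^2$. Every point lies on three lines, so
\[\E\hs{H-\E H}^2\le18k^2t^{-2}\hs{Q}^2\le18k^2t\le6\varepsilon m.\]
Thus $\hs{H-\E H}^2\le12\varepsilon m$ with probability at least $1/2$.

On the span of the eigenvectors of $H$ with eigenvalue below $1/200$, the quadratic form of $\E H-H$ is at least $|x|^2/200$. On the event above, this span therefore has dimension at most $200^2\cdot12\varepsilon m<0.01m$. So $M'Q$, and hence $MQ$, has at least $0.58m$ singular values that are at least $200^{-1/2}$. This gives $\rho(MQ)^2\ge0.07m/200$, and so $\rho(MQ)$ has a median that is at least $0.018\sqrt m$.

Finally, $\rho(MQ)$ is a $t^{-1/2}$-Lipschitz function of the standard Gaussian variables defining $M$. Gaussian concentration about the median finishes the proof.
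\end{proof}

Let $s=\lfloor c_0t/\log t\rfloor$ for a small absolute constant $c_0>0$. Let $\cN$ be the set of $N\times N$ matrices with entries in $N^{-1}\mathbb Z\cap[-N,N]$ and at most $s$ nonzero entries in each column. Then $|\cN|\le N^{4sN}$. For each $N\times N$ matrix $A$, choose an orthogonal projection $Q_A$ of rank $\lceil0.49N\rceil$ that minimizes $\hs{AQ_A}$.

We have $mt\ge\varepsilon Nt$ and $\Prob[\op{M_\ell}>3]\le e^{-t/2}$. So, if $c_0$ is small enough and $t$ is large enough, Lemma~\ref{lem:rank} and a union bound allow us to fix $M$ such that
\begin{equation}\label{eq:Mnorm}
\op{M_\ell}\le3\quad\text{for all }\ell,\qquad\text{and hence}\qquad\op{M}\le6,
\end{equation}
and
\begin{equation}\label{eq:Mrank}
\rho(MQ_A)>0.008\sqrt m\qquad\text{whenever $A\in\cN$ or $I-A\in\cN$.}
\end{equation}

\subsection{Split operators}

Let $Y_{q,t}$ be $\R^N$ with the norm
\[\nm{x}=\Bigl(\nu_{q,t}(x)^q+\sum_\ell|M_\ell x|^q\Bigr)^{1/q}.\]
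It is isometric to a subspace of a finite $\ell_q$-sum of Euclidean spaces. By \eqref{eq:nu} and \eqref{eq:Mnorm},
\begin{equation}\label{eq:basic}
|x|\le\nm{x}\qquad\text{and}\qquad\nm{e_i}\le10.
\end{equation}

\begin{proposition}\label{prop:rigid}
Every split matrix has norm greater than $c(t/\log t)^\theta$ on $Y_{q,t}$.
\end{proposition}

\begin{proof}
Suppose that $T$ is split and has norm $B\le c(t/\log t)^\theta$, where $c$ is sufficiently small.

\emph{Step 1: $T$ is close to a matrix in $\cN$.}
Each column $x$ of $T$ satisfies $|x|\le\nu_{q,t}(x)\le10B\le N$. By Lemma~\ref{lem:rosenthal} and \eqref{eq:stechkin},
\[|x-x^{(s)}|\le30B(t^{-\theta}+s^{-\theta})\le\tau.\]
Rounding the entries of the vectors $x^{(s)}$ gives $T'\in\cN$ with $\hs{T-T'}\le2\tau\sqrt N$.

Put $Q_1=Q_{T'}$ and $Q_2=Q_{I-T'}$. Since $T$ is split, $\hs{TQ_T}\le\tau\sqrt N$. Therefore $\hs{T'Q_1}\le\hs{T'Q_T}\le3\tau\sqrt N$. The same argument applies to $I-T$, and we obtain
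\begin{equation}\label{eq:kills}
\hs{TQ_1}\le5\tau\sqrt N,\qquad\hs{(I-T)Q_2}\le5\tau\sqrt N.
\end{equation}

\emph{Step 2: $T$ nearly preserves $\ker M$.}
Let $\Pi$ be the orthogonal projection onto $\ker M$. Then $\nm{\Pi g}=\nu_{q,t}(\Pi g)\le t^\theta|g|$, so \eqref{eq:gauss} gives
\[\sum_\ell\hs{M_\ell T\Pi}^q\le2^q\,\E\nm{T\Pi g}^q\le(2Bt^\theta\sqrt N)^q.\]
Note that $\sqrt{N/k}\le Ct$ and $2\theta+1=2/q$. Hence the number of lines with $\hs{M_\ell T\Pi}>\tau\sqrt k$ is at most
\[(CBt^{\theta+1})^q=t^2(CBt^{-\theta})^q\le\tau t^2.\]
Separating the rows that belong to these lines from the others, we can write
\begin{equation}\label{eq:error}
MT\Pi=E_1+E_2,\qquad\hs{E_1}\le\tau\sqrt m,\qquad\rank E_2\le\tau m.
\end{equation}

\emph{Step 3: a loss of rank.}
The rows of $MT(I-\Pi)$ lie in the row space of $M$, so $MT(I-\Pi)=WM$ for some $m\times m$ matrix $W$. With $W_1=W$ and $W_2=I-W$, we have
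\[W_1M=MT-MT\Pi,\qquad W_2M=M(I-T)+MT\Pi.\]
By \eqref{eq:Mnorm}, \eqref{eq:kills} and \eqref{eq:error}, for both $i=1$ and $i=2$ the matrix $W_iMQ_i$ is within Hilbert--Schmidt distance $30\tau\sqrt N+\tau\sqrt m$ of a matrix of rank at most $\tau m$.

One of $W_1,W_2$ has at least $m/2$ singular values that are at least $1/2$. Otherwise two subspaces of dimension greater than $m/2$ would share a unit vector $x$ with $|W_1x|,|W_2x|<1/2$, although $W_1x+W_2x=x$. For this index $i$, there is a matrix $V$ with $\op{V}\le2$ such that $P=VW_i$ is an orthogonal projection of rank at least $m/2$. Now
\[MQ_i=(I-P)MQ_i+VW_iMQ_i,\]
and the first term has rank at most $m/2$. Since $\sqrt N\le10^4\sqrt m$, it follows that
\[\rho(MQ_i)\le60\tau\sqrt N+2\tau\sqrt m<0.008\sqrt m.\]
This contradicts \eqref{eq:Mrank}.
\end{proof}

\section{Factorization through $\ell_p$-sums}\label{sec:factor}

We keep the notation of Section~\ref{sec:grid}. For $p<q$, we divide an operator from $Y_{q,t}$ to a space in $\cF_p$ into two parts. One is small on the coordinate vectors, and the other is small on a Gaussian vector.

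\begin{proposition}\label{prop:factor}
Let $1\le p<q<2$ and $F\in\cF_p$. For all $v\colon Y_{q,t}\to F$ and $u\colon F\to Y_{q,t}$,
\[\trn{uv}\le CN\bigl(t^{-(1/p-1/q)/2}+t^{-\theta/2}\bigr)\nm{u}\,\nm{v}.\]
\end{proposition}

\begin{proof}
We may assume that $\nm{u}=\nm{v}=1$. Write $F$ as the $\ell_p$-sum of Euclidean spaces $H_j$. Let $x_{ij}\in H_j$ be the $j$-th component of $ve_i$, and let $b_j=(|x_{ij}|)_i\in\R^N$.

Put $r=\sqrt t$ and $h=N/r$. Let $\delta$ be diagonal with independent Bernoulli entries of mean $1/h$, independent of $g$. Vectors $y_i$ in a Euclidean space satisfy $\E|\sum g_iy_i|^q\le\sum|y_i|^q$, and this inequality passes to $\ell_q$-sums. So \eqref{eq:basic} gives $\E\nm{\delta g}^q\le10^qr$. Applying \eqref{eq:gauss} in each $H_j$, we find
\[\frac1h\sum_j\nu_{p,h}(b_j)^p=\sum_j\E|\delta b_j|^p\le2^p\,\E\nm{v\delta g}_F^p\le(20r^{1/q})^p.\]

Let $y_j=b_j^{(h)}$ and $z_j=b_j-y_j$. Lemma~\ref{lem:rosenthal}, with $(p,h)$ in place of $(q,r)$, gives
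\begin{equation}\label{eq:twoparts}
\Bigl(\sum_j\nm{y_j}_p^p\Bigr)^{1/p}\le60N^{1/p}r^{1/q-1/p},\qquad
\Bigl(\sum_j|z_j|^p\Bigr)^{1/p}\le60\sqrt N\,r^\theta.
\end{equation}
Write $v=v_1+v_2$, where the $j$-th component of $v_1e_i$ is $x_{ij}$ if $i$ is in the support of $y_j$, and is zero otherwise.

For the first part, $\sum_i\nm{v_1e_i}_F^p=\sum_j\nm{y_j}_p^p$. By \eqref{eq:basic}, H\"older's inequality and \eqref{eq:twoparts},
\[\trn{uv_1}\le\sum_i|uv_1e_i|\le\sum_i\nm{v_1e_i}_F\le60Nr^{1/q-1/p}.\]

For the second part, Minkowski's inequality and \eqref{eq:twoparts} give
\[(\E\nm{v_2g}_F^2)^{1/2}\le\Bigl(\sum_j|z_j|^p\Bigr)^{1/p}\le60\sqrt N\,r^\theta.\]
Let $A=uv_2$, and let $a\in\R^N$ list the Euclidean norms of the rows of $A$. For every diagonal $0$--$1$ matrix $\delta'$ we have $|\delta'a|=\hs{\delta'A}$. Hence, by \eqref{eq:gauss},
\[\nu_{q,t}(a)\le2\bigl(\E\,\nu_{q,t}(Ag)^q\bigr)^{1/q}\le2(\E\nm{v_2g}_F^q)^{1/q}\le120\sqrt N\,r^\theta.\]
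A second application of Lemma~\ref{lem:rosenthal} now yields
\[\trn{A}\le\nm{a}_1\le3\bigl(t^{1/2-\theta}+\sqrt N\,t^{-\theta}\bigr)\nu_{q,t}(a)\le720N(r/t)^\theta.\]
Adding the two estimates proves the proposition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
Choose $q\in(p,2)$ so close to $2$ that $n^\theta\le2$. We check that $Y_{q,t}$ is a $(p,n,D)$-block when $t$ is a sufficiently large power of $4$.

The space $Y_{q,t}$ embeds isometrically in $L_q$, which embeds isometrically in $L_p$ by means of $q$-stable variables. Every finite-dimensional subspace of $L_p$ is $2$-isomorphic to a subspace of $\ell_p$, so (a) holds. Properties (b) and (c) follow for large $t$ from Propositions~\ref{prop:rigid} and~\ref{prop:factor}. By a theorem of Lewis~\cite{Lew78}, a subspace of $L_q$ of dimension at most $n$ is within Banach--Mazur distance $n^\theta$ of a Euclidean space. This gives (d).
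\end{proof}

\section{Exponents greater than two}\label{sec:above}

Now let $2<p\le\infty$, let $p'$ be the conjugate exponent, and put $\theta=1/2-1/p$. The proof of (b) below is a version of the net argument of Gluskin and Szarek~\cite{Glu81b,Sza83}. The proof of (c) is the averaging argument used for unconditional constants in~\cite{GL74,FKP77}.

\begin{proof}[Proof of Proposition~\ref{prop:above}]
Put $w=3D/\tau$, and choose an integer $s$ with $2Ds^{-\theta}\le\tau/3$. Next choose a large integer $\lambda$ in terms of $D$ and $s$. Finally let $N$ be even and large in terms of all these parameters and $n$.

Let $R=\lambda N$, and let $\Gamma$ be the $R\times N$ matrix whose rows $\gamma_1,\dots,\gamma_R$ are independent uniformly random unit vectors. If $\lambda$ exceeds an absolute constant, then with probability tending to $1$ as $N\to\infty$,
\begin{equation}\label{eq:Gamma}
\max_{i\neq j}|\langle\gamma_i,\gamma_j\rangle|\le N^{-1/3},\qquad
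\op{\Gamma}\le4\sqrt\lambda,\qquad
\frac1R\nm{\Gamma x}_1\ge\frac{|x|}{4\sqrt N}\quad\text{for all }x.
\end{equation}
These follow from the usual estimates for a Gaussian matrix by normalizing its rows. Write $\Gamma_S$ for the submatrix with rows in $S$. The first bound in \eqref{eq:Gamma} implies that $\Gamma_S$ has all its singular values in $[1/2,2]$ whenever $|S|\le N^{1/4}$.

Let $Y$ be $\R^N$ with the norm
\[\nm{x}=\max\{|x|,\,w\nm{\Gamma x}_p\}.\]
It is $\sqrt2$-isomorphic to a subspace of $\ell_2^N\oplus_p\ell_p^R$, so Dvoretzky's theorem gives (a). Its dual norm is
\begin{equation}\label{eq:dual}
\nm{\phi}_*=\min\{|y|+\nm{a}_{p'}/w:\ \phi=y+\Gamma^{\mathsf T}a\}.
\end{equation}
In particular $\nm{\gamma_j}_*\le1/w$. We show that (b) holds with probability tending to $1$, and that \eqref{eq:Gamma} implies (c) and (d).

\smallskip
\emph{Property} (b). Suppose that \eqref{eq:Gamma} holds and that some split $T$ has norm at most $D$ on $Y$. Then $\op{T}\le\Lambda:=4Dw\sqrt\lambda$. By \eqref{eq:dual}, for each $j$ we can write
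\[T^{\mathsf T}\gamma_j=y+\Gamma^{\mathsf T}a,\qquad|y|\le\tau/3,\qquad\nm{a}_{p'}\le D.\]
Split $a=a_1+a_2+a_3$ into its $s$ largest coordinates, the next $\lfloor N^{1/4}\rfloor$ coordinates, and the rest. By \eqref{eq:stechkin},
\[|\Gamma^{\mathsf T}a_2|\le2Ds^{-\theta}\le\tau/3,\qquad|\Gamma^{\mathsf T}a_3|\le4\sqrt\lambda\,D\lfloor N^{1/4}\rfloor^{-\theta}\le\tau/3.\]
So $T^{\mathsf T}\gamma_j$ is within distance $\tau$ of the span of at most $s$ rows.

Fix in advance a $\tau$-net, for $\op{\cdot}$, of the set of split matrices with $\op{T}\le\Lambda$. We may take the net inside this set and of size at most $(3\Lambda/\tau)^{N^2}$. For some $T'$ in the net, there are sets $S_j\subseteq[R]\setminus\{j\}$ of size at most $s$ such that
\begin{equation}\label{eq:near}
\dist\bigl(T'^{\mathsf T}\gamma_j,\ \R\gamma_j+\spn\{\gamma_i:i\in S_j\}\bigr)\le2\tau\qquad\text{for all }j.
\end{equation}
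The graph joining each $j$ to the elements of $S_j$ has at most $sR$ edges. By Tur\'an's theorem it has an independent set $J$ of size at least $R/(2s+1)$.

We now bound the probability of \eqref{eq:near} for fixed $T'$, $(S_j)$ and $J$. Condition on the rows outside $J$. The events in \eqref{eq:near} for $j\in J$ are then independent. Fix such a $j$, and let $P$ be the orthogonal projection onto $\{\gamma_i:i\in S_j\}^\perp$. By concentration on the sphere, a fixed orthogonal projection $P_0$ of rank at least $N/3$ satisfies
\begin{equation}\label{eq:cap}
\Prob[|P_0\gamma_j|\le1/2]\le e^{-2cN}.
\end{equation}
If $|P\gamma_j|>1/2$, then \eqref{eq:near} implies that $|P(T'^{\mathsf T}-\mu I)\gamma_j|\le3\tau$ for some $\mu\in\tau\mathbb Z\cap[-3\Lambda,3\Lambda]$.

For each such $\mu$, one of $|\mu|$ and $|1-\mu|$ is at least $1/2$. Since $T'$ is split, $T'^{\mathsf T}-\mu I$ has at least $(1/2-\tau)N$ singular values that are at least $1/2-\tau$. As $P$ has corank at most $s$, the matrix $P(T'^{\mathsf T}-\mu I)$ has at least $N/3$ singular values that are at least $1/3$. So \eqref{eq:cap} bounds the probability for this $\mu$ by $e^{-2cN}$. The number of values of $\mu$ does not depend on $N$. Hence the event for $j$ has conditional probability at most $e^{-cN}$ when $N$ is large.

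There are $e^{o(N^2)}$ choices of $(S_j)$ and $J$. The probability that \eqref{eq:Gamma} holds and (b) fails is therefore at most
\[\exp\Bigl(N^2\Bigl(\log\frac{12Dw\sqrt\lambda}{\tau}-\frac{c\lambda}{2s+1}+o(1)\Bigr)\Bigr).\]
This tends to $0$ if $\lambda$ is large enough.

\smallskip
\emph{Property} (c). Expanding in a $1$-unconditional basis of $F$, we can write $uvx=\sum_h\langle\phi_h,x\rangle y_h$, where
\[\sum_h|\langle\phi_h,x\rangle|\,|\langle\psi,y_h\rangle|\le\nm{u}\,\nm{v}\,\nm{x}\,\nm{\psi}_*\qquad\text{for all }x,\psi.\]
We have $\E\nm{\Gamma g}_p\le CR^{1/\min(p,3)}=o(\sqrt N)$, so $\E\nm{g}\le2\sqrt N$. Take $x=g$ and $\psi=w\gamma_i$, and average over $g$ and $i\in[R]$. By \eqref{eq:gauss} and \eqref{eq:Gamma},
\[\frac{w}{8\sqrt N}\sum_h|\phi_h|\,|y_h|\le2\sqrt N\,\nm{u}\,\nm{v}.\]
Thus $\trn{uv}\le(16N/w)\nm{u}\,\nm{v}$, which gives (c).

\smallskip
\emph{Property} (d). Choose $\eta>0$, independent of $N$, with $\eta^{1-2/p}(4\sqrt\lambda)^{2/p}\le1/w$. Given $E$ of dimension at most $n$, let $P_E$ be the orthogonal projection onto $E$, and put
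\[S=\{i:|P_E\gamma_i|>\eta\},\qquad V=\spn\{\gamma_i:i\in S\}.\]
Since $\sum_i|P_E\gamma_i|^2\le16\lambda n$, we have $|S|\le16\lambda n/\eta^2$, a bound independent of $N$.

For $i\notin S$ we have $|\langle\gamma_i,x\rangle|\le\eta|x|$ on $E$ by definition. The same holds on $V$, where \eqref{eq:Gamma} gives $|\langle\gamma_i,x\rangle|\le2N^{-1/3}|S|^{1/2}|x|$. Interpolating between $\ell_\infty$ and $\ell_2$, we obtain
\begin{equation}\label{eq:off}
w\nm{\Gamma_{[R]\setminus S}\,x}_p\le|x|\qquad\text{for }x\in E\cup V.
\end{equation}

Let $F=\R^S\oplus E$ with the norm $\nm{(a,x)}=\max\{|a|,w\nm{a}_p,|x|\}$. This space has a $1$-unconditional basis. Let $L\colon\R^S\to V$ be the inverse of $\Gamma_S|_V$, and let $P_V=L\Gamma_S$ be the orthogonal projection onto $V$. Define
\[\alpha x=(\Gamma_Sx,x),\qquad\beta(a,x)=La+(I-P_V)x.\]
Then $\beta\alpha$ is the inclusion of $E$ in $Y$, and $\nm{\alpha}\le2$. By \eqref{eq:off}, we have $\nm{La}\le w\nm{a}_p+2|a|$. Since $\Gamma_S(I-P_V)=0$, it also gives $\nm{(I-P_V)x}\le2|x|$ for $x\in E$. Hence $\nm{\beta}\le5$, and (d) follows.
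\end{proof}

\end{document}
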